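# EXTREMAL LOGIC PROGRAMS AND MAXIMAL INDEPENDENT SETS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of finding the largest number of stable models of a normal logic program with at most $n$ clauses. Cholewiński and Truszczyński determined this number and all programs that attain it. We give a short, self-contained proof of both parts of their theorem. Two different stable models always have conflicting generating clauses, so the stable models can be mapped one-to-one into the maximal independent sets of a graph on the clauses. This gives the bound. The extremal programs are then identified by exchanging a single clause in a maximal independent set. The argument also yields an algorithm that finds all stable models by testing at most $3^{n/3}$ candidates.

## 1. INTRODUCTION

This paper is concerned with the number of stable models that a finite propositional logic program can have. A *program* is a finite set of *clauses*
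$$r \;=\; a\leftarrow b_1,\ldots,b_p,\mathbf{not}(c_1),\ldots,\mathbf{not}(c_q),$$
where $a$, $b_i$ and $c_i$ are atoms and the body is regarded as a set. We write $h(r)=a$, $pos(r)=\{b_1,\ldots,b_p\}$ and $neg(r)=\{c_1,\ldots,c_q\}$.

Let $s(P)$ be the number of stable models of $P$, let $\mathcal{LP}_n$ be the class of programs with at most $n$ clauses, and put
$$s(n)=\max\{s(P): P\in\mathcal{LP}_n\}.$$
A program attaining this maximum is *extremal*. Cholewiński and Truszczyński [CT99] found the exact value of $s(n)$, which is $\Theta(3^{n/3})$, and described all extremal programs. We will prove their theorem in full (Theorem 2.7).

The original proof splits a program on atoms and on clauses, and takes an appendix of six lemmas. It settles programs with up to four clauses by listing antichains. It then excludes repeated heads and positive literals, and treats each possible body length separately. We know of no other proof of the full theorem. The proof given here needs no splitting of programs and no case analysis of clauses. Its only induction is a short one on graphs.

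Several ingredients come from earlier work. Miller and Muller [MM60] and Moon and Moser [MM65] found the largest number of maximal independent sets in a graph, and [MM65] also identifies the extremal graphs. We prove what we need of this by the argument of Wood [Wo11], following it through the case of equality. As in Vatter [Va11], the bound is expressed as a largest product of integers with a given sum.

Graphs on clauses are also well known. For programs without positive body atoms, Dimopoulos and Torres [DT96] identified stable models with kernels of such a directed graph. Our graph is the undirected, negative part of the block graph of Linke [Li01]. The Moon–Moser bound has been applied in two restricted settings. Lonc and Truszczyński [LT02] used it for programs with at most two literals per clause, counting atoms. Baumann and Strass [BS14] used it for stable extensions of argumentation frameworks, which correspond to programs without positive body atoms. Conflicts between distinct extensions were exploited for other argumentation semantics by Dunne et al. [DDLW15].

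The obstacle for general programs lies in the positive body atoms. In their presence, the generating clauses of a stable model need not form a *maximal* independent set, and removing these atoms by unfolding can increase the number of clauses exponentially. Our contribution is to observe that maximality is not needed (Lemma 2.1 and Corollary 2.2), and that the same lemma forces the exact form of the extremal programs.

We use the definition of a stable model from [GL88]. For a set of atoms $M$, the *reduct* of $P$ is the Horn program
$$P^M=\{h(r)\leftarrow pos(r)\;:\; r\in P,\ neg(r)\cap M=\emptyset\}.$$
In particular, $P^\emptyset$ is $P$ with its negative literals deleted. The least model $LM(Q)$ of a Horn program $Q$ consists of the atoms derivable from $Q$ by forward chaining, and it grows with $Q$. The set $M$ is a *stable model* of $P$ if $M=LM(P^M)$.

Section 2 contains the theorem and its proof. Section 3 draws an algorithmic consequence, and Section 4 concludes. The graph lemma is proved in the appendix.

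## 2. NORMAL LOGIC PROGRAMS

Let $M$ be a stable model of $P$. A clause $r\in P$ is *generating* for $M$ if $pos(r)\subseteq M$ and $neg(r)\cap M=\emptyset$. Let $\Gamma(M)$ be the set of these clauses. The clauses that fire during forward chaining in $P^M$ are exactly those of $\Gamma(M)^\emptyset$. Hence
$$M=\{h(r): r\in\Gamma(M)\}=LM(\Gamma(M)^\emptyset).\tag{1}$$

We say that a clause $t$ *blocks* a clause $r$ if $h(t)\in neg(r)$. The whole proof rests on the following lemma.

**Lemma 2.1.** *Let $M$ and $M'$ be stable models of $P$. Some clause of $\Gamma(M)$ blocks some clause of $\Gamma(M')$ if and only if $M\ne M'$.*

*Proof.* By (1), there is no such pair of clauses exactly when $neg(r)\cap M=\emptyset$ for all $r\in\Gamma(M')$. This condition holds if $M=M'$. Conversely, if it holds, then $\Gamma(M')^\emptyset\subseteq P^M$, and so $M'\subseteq M$ by (1). It follows that $P^M\subseteq P^{M'}$, and taking least models gives $M\subseteq M'$. ∎

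Let $G(P)$ be the graph whose vertices are the clauses of $P$, with two distinct clauses adjacent if one of them blocks the other. A set of vertices is *independent* if no two of its members are adjacent. We write $mis(G)$ for the number of inclusion-maximal independent sets of a graph $G$.

By Lemma 2.1 with $M=M'$, the set $\Gamma(M)$ is independent and none of its clauses blocks itself. In particular, for $M\neq M'$ the two clauses supplied by the lemma are distinct, and therefore adjacent. For each stable model $M$, fix any maximal independent set $I(M)\supseteq\Gamma(M)$.

**Corollary 2.2.** *The map $M\mapsto I(M)$ is one-to-one. Thus $s(P)\le mis(G(P))$.*

*Proof.* If $M\neq M'$, then $\Gamma(M)\cup\Gamma(M')$ contains two adjacent clauses, so it lies in no independent set. ∎

We now describe the bound and the programs that attain it. A *partition* of $n$ is a multiset of positive integers with sum $n$. Let $s_0(n)$ be the largest product of the parts of a partition of $n$, with $s_0(0)=1$. A partition with this product is *optimal*. Appending a part $d$ to a partition, or increasing one part by 1, shows that
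$$d\cdot s_0(n-d)\le s_0(n)\quad(1\le d\le n),\qquad 1=s_0(0)=s_0(1)<s_0(2)<s_0(3)<\cdots.\tag{2}$$

**Proposition 2.3.** *For $n\ge2$, the optimal partitions and the values $s_0(n)$ are as follows.*

| $n$ | optimal partitions | $s_0(n)$ |
|---|---|---|
| $3k$ | $k$ threes | $3^k$ |
| $3k+1$ | $k-1$ threes, with either two twos or one four | $4\cdot3^{k-1}$ |
| $3k+2$ | $k$ threes and one two | $2\cdot3^k$ |

*Proof.* The product increases if a part 1 is merged with another part, or if a part $a\ge5$ is split into $2$ and $a-2$. It is unchanged if $4$ is replaced by $2,2$, and it increases if $2,2,2$ is replaced by $3,3$. So, apart from threes, an optimal partition contains nothing, one two, two twos or one four. The residue of $n$ modulo 3 decides among these options, the last two of which have the same product. ∎

The next two definitions are those of [CT99], phrased in terms of partitions. Let $\overline P$ be the program obtained from $P$ by deleting every literal $\mathbf{not}(c)$ such that $c$ is not the head of a clause of $P$.

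**Definition 2.4.** For a finite nonempty set of atoms $A$, the *canonical program* $CP[A]$ consists of the clauses
$$a\leftarrow\{\mathbf{not}(b): b\in A\setminus\{a\}\},\qquad a\in A.$$
A program $P$ has *type* $(n_1,\ldots,n_l)$ if $\overline P=CP[A_1]\cup\cdots\cup CP[A_l]$ for pairwise disjoint sets $A_i$ with $|A_i|=n_i$.

**Definition 2.5.** The class $\mathcal E_n$ consists of the programs in $\mathcal{LP}_n$ whose type is an optimal partition of $n$.

In the notation of [CT99], the three rows of the table say that $\overline P$ is $A(k)$, that it is $C(k)$ or $C'(k)$, and that it is $B(k)$, respectively.

**Proposition 2.6.** *A program $P$ of type $(n_1,\ldots,n_l)$ has $n_1\cdots n_l$ stable models.*

*Proof.* By (1), only sets $M\subseteq A_1\cup\cdots\cup A_l$ can be stable. For such a set, $P^M$ consists of facts, and $a\in A_i$ is one of them exactly when $M\cap A_i\subseteq\{a\}$. Hence $M$ is stable if and only if it contains exactly one atom of each $A_i$. ∎

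We need one fact about graphs. It is due to Moon and Moser [MM65], and the appendix gives a complete proof.

**Graph Lemma.** *Every graph $G$ with $n$ vertices satisfies $mis(G)\le s_0(n)$. If equality holds, every connected component of $G$ is a complete graph.*

**Theorem 2.7** (Cholewiński and Truszczyński). *For every $n\ge2$ we have $s(n)=s_0(n)$, and a program in $\mathcal{LP}_n$ is extremal if and only if it belongs to $\mathcal E_n$.*

*Proof.* Let $P$ have $m\le n$ clauses. By Corollary 2.2, the Graph Lemma and (2),
$$s(P)\le mis(G(P))\le s_0(m)\le s_0(n).\tag{3}$$
The class $\mathcal E_n$ is nonempty, and its members have $s_0(n)$ stable models by Proposition 2.6. So $s(n)=s_0(n)$, and all programs in $\mathcal E_n$ are extremal.

Conversely, let $P$ be extremal, so that equality holds throughout (3). Then $m=n$ by (2), and the components $K_1,\ldots,K_l$ of $G(P)$ are complete. The maximal independent sets are therefore the *transversals*, that is, the sets with exactly one clause from each component. Their number is $|K_1|\cdots|K_l|=s_0(n)$. Thus the sizes $|K_i|$ form an optimal partition of $n$, and each is at least 2 by Proposition 2.3. Since $s(P)=mis(G(P))$, Corollary 2.2 shows that every transversal is $I(M)$ for some stable model $M$. We now recover $P$ in three steps.

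*(i) Every transversal is $\Gamma(M)$ for some stable model $M$. Moreover, $t$ blocks $r$ if and only if $t$ and $r$ are distinct clauses of the same component.*

Take a transversal $I(M)$, a clause $t\in I(M)$, and another clause $r$ in the component of $t$. Exchanging $t$ for $r$ gives a transversal $I(M')$ with $M'\ne M$. By Lemma 2.1, a clause of $\Gamma(M)\subseteq I(M)$ blocks an adjacent clause of $\Gamma(M')\subseteq I(M')$. The two transversals agree outside the component of $t$, so the first clause is $t$ and the second is $r$. Hence $t\in\Gamma(M)$ and $t$ blocks $r$.

As the choices were arbitrary, $I(M)=\Gamma(M)$ for all $M$, and each clause blocks all other clauses of its component. No clause blocks itself, since each lies in some $\Gamma(M)$. No clause blocks one in another component, by the definition of $G(P)$.

*(ii) Distinct clauses have distinct heads.*

If $t\in K_i$ and $t'\in K_j$ have the same head, they block the same clauses. By (i), $K_i\setminus\{t\}=K_j\setminus\{t'\}$. This set is nonempty, so $i=j$ and $t=t'$.

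*(iii) No clause has a positive body atom.*

Suppose that $a\in pos(r)$. For every transversal $\Gamma(M)$ containing $r$ we have $a\in M$. By (1) and (ii), $P$ has a unique clause with head $a$, and this clause lies in all these transversals. Since each component has at least two clauses, the only clause common to them is $r$. So the only clause with head $a$ has $a$ in its positive body. Then $a$ cannot be derived by forward chaining, which contradicts $a\in M$.

By (ii), the sets $A_i=\{h(t):t\in K_i\}$ are pairwise disjoint and $|A_i|=|K_i|$. By (i), the heads that occur negated in a clause $r\in K_i$ are exactly the atoms of $A_i\setminus\{h(r)\}$. Together with (iii), this gives $\overline P=CP[A_1]\cup\cdots\cup CP[A_l]$. Hence $P\in\mathcal E_n$. ∎

## 3. APPLICATIONS IN STABLE MODEL COMPUTATION

The proof in [CT99] also supplies a way to find all stable models within a search space of size $O(3^{n/3})$. Our proof has the same consequence, because the map of Corollary 2.2 is easy to invert.

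**Proposition 3.1.** *For every stable model $M$ of $P$, $M=LM(I(M)^\emptyset)$.*

*Proof.* A clause of $\Gamma(M)$ blocks neither itself nor any other clause of the independent set $I(M)$. By (1), $neg(r)\cap M=\emptyset$ for all $r\in I(M)$. Hence $\Gamma(M)^\emptyset\subseteq I(M)^\emptyset\subseteq P^M$, and the first and last of these programs both have least model $M$. ∎

To find all stable models, it is therefore enough to list the maximal independent sets $I$ of $G(P)$ and test each set $LM(I^\emptyset)$ for stability. There are at most $s_0(n)\le3^{n/3}$ candidates. The maximal independent sets of a graph can be listed in polynomial time per set [TIAS77], so the total time is at most $3^{n/3}$ times a polynomial in the size of $P$. For earlier uses of graph algorithms to compute stable models, see Dimopoulos [Di96] and Linke [Li01].

## 4. CONCLUSIONS

We have derived both parts of the theorem of Cholewiński and Truszczyński from one property: each stable model blocks a generating clause of every other stable model. If the direction of blocking is ignored, this property bounds the number of stable models by the number of maximal independent sets of a graph. If the direction is kept, comparing two transversals that differ in one clause determines the extremal programs.

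## 5. APPENDIX – PROOF OF THE GRAPH LEMMA

The chain of inequalities below is Wood's [Wo11]; he credits a similar argument to Kratsch. We use induction on $n$. For $n=0$, the empty set is the only maximal independent set and the lemma holds.

Let $n\ge1$. Write $N[w]$ for the set consisting of a vertex $w$ and its neighbors, and choose $v$ so that $d=|N[v]|$ is as small as possible. Every maximal independent set meets $N[v]$, since otherwise $v$ could be added to it. The maximal independent sets containing a vertex $w$ are exactly the sets $\{w\}\cup J$, where $J$ is a maximal independent set of $G-N[w]$. By the induction hypothesis, the choice of $v$ and (2),
$$mis(G)\;\le\sum_{w\in N[v]}mis(G-N[w])\;\le\sum_{w\in N[v]}s_0(n-|N[w]|)\;\le\; d\cdot s_0(n-d)\;\le\; s_0(n).$$

Suppose now that $mis(G)=s_0(n)$, so that all four inequalities are equalities.

The first equality says that no maximal independent set contains two vertices of $N[v]$. Any two nonadjacent vertices lie in some maximal independent set, so the vertices of $N[v]$ are pairwise adjacent.

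The fourth equality excludes $n-d=1$, because $(n-1)\cdot s_0(1)<n\le s_0(n)$. By (2), it follows that $s_0(j)<s_0(n-d)$ whenever $0\le j<n-d$. The third equality now gives $|N[w]|=d$, and hence $N[w]=N[v]$, for all $w\in N[v]$. Thus $N[v]$ is a complete component of $G$.

Finally, the second equality gives $mis(G-N[v])=s_0(n-d)$. By the induction hypothesis, the remaining components are complete as well. ∎
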